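# Ground state of the two-dimensional attractive Fermi gas: a uniform bound on the approach from few- to many-body

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ground-state energy of $N$ unpolarized two-dimensional fermions with contact attraction in a periodic box differs from its bulk value by at most $C(\varepsilon_F+\varepsilon_B)\ln^2N$, and never by more than $CN\varepsilon_F$. Here $\varepsilon_F$ is the Fermi energy and $\varepsilon_B$ is the dimer binding energy. The constant $C$ depends on neither the coupling nor the lattice spacing, so the bound survives the zero-range limit. The finite-size error relative to $N(\varepsilon_F+\varepsilon_B)$ is thus $O(\ln^2N/N)$ throughout the BCS-BEC crossover, with no surface term. Among bounds valid for all lattice spacings, this rate is optimal up to the logarithms. We also obtain two-sided finite-size bounds on Tan's contact.

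## I. Introduction

Ultracold atoms confined to a plane realize a Fermi gas with a single interaction parameter, which can be tuned from weak Cooper pairing to tightly bound dimers [1]. Quantitative predictions for its ground state come mostly from Monte Carlo calculations in periodic boxes [2–4]. All of them depend on how fast a finite system approaches the thermodynamic limit.

Rammelmüller, Porter and Drut [5] studied this question numerically for $N=4,8,\dots,40$. They found shell oscillations at weak coupling, and faster convergence at strong coupling, where the binding energy dominates. Later calculations have examined these effects further, using the free gas as a guide [6,7].

On the rigorous side, Goto [8] recently proved stability of the zero-range gas in two and three dimensions, and existence of the thermodynamic limit in three. Finite-size bounds are available for gapped systems [9], but a superfluid is gapless. For a general lattice model, cutting the bonds along a line bounds the total finite-size error by a surface term. That term can really be present, as in an Ising antiferromagnet on a torus of odd side. For the Fermi gas in a box of side $L$ with lattice spacing $\ell$, this argument gives an error of order $L/\ell^3$, which diverges in the zero-range limit. We know of no earlier rigorous convergence rate for the zero-range gas.

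In this work we show that the *total* error is at most a squared logarithm times a single-particle energy, for every particle number and coupling. The idea is to regard the finite-size error as an interaction energy between distant defects. We bound that interaction by the Josephson coupling between weak or moderate pair sources placed on the defects. The bound uses a matrix form of the Lee-Yang property in a pairing field, which Rayudu, Misawa, Zhao and Takahashi established for the attractive Hubbard model [10].

## II. Hamiltonian and analytic approach

We set $\hbar=m=1$ and use a periodic square lattice of spacing $\ell$ and side $L=N_x\ell$, with $N_x\ge4$. We also need rectangular tori $\Lambda$, whose area we denote by $|\Lambda|$. For a one-particle matrix $A$, write $[A]=\sum_{s,x,y}A_{xy}c^\dagger_{xs}c_{ys}$, so that $\hat N=[1]$. The Hamiltonian is

$$
H=\tfrac12[p^2]-\gamma\sum_x n_{x\uparrow}n_{x\downarrow},\qquad \gamma=g/\ell^2. \tag{1}
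$$

Here $p^2$ is minus the nearest-neighbor Laplacian. Its symbol $p^2(k)=2\ell^{-2}\sum_i(1-\cos k_i\ell)$ satisfies $4|k|^2/\pi^2\le p^2\le|k|^2$ in the Brillouin zone. The coupling is fixed by the binding energy $\varepsilon_B>0$ on the infinite lattice:

$$
\frac1g=\int_{\rm BZ}\frac{d^2k}{(2\pi)^2}\,\frac1{p^2+\varepsilon_B}. \tag{2}
$$

As in Ref. [5], $n=N/L^2$, $\varepsilon_F=\pi n$, $E_{\rm FG}=N\varepsilon_F/2$ and $\eta=\frac12\ln(2\varepsilon_F/\varepsilon_B)$.

Let $E_N$ be the ground-state energy with $N/2$ particles of each spin. Let $e(n)$ be the thermodynamic limit of $E_N/L^2$, which exists at fixed $\ell$ by the usual subadditivity argument. For a real potential $U$, let $\Omega_\Lambda(U)$ be the lowest eigenvalue of $H+[U]-\mu\hat N$ on Fock space, and put $\Omega_\Lambda=\Omega_\Lambda(0)$. The letters $C,c$ denote positive absolute constants that may change from line to line.

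### A. Stability

A state can be written as a matrix $W$ on the Fock space of one species. A Hamiltonian $[A]-\gamma\sum_x n_{x\uparrow}n_{x\downarrow}$, with $A$ real and symmetric, then acts as

$$
W\mapsto KW+WK-\gamma\sum_xn_xWn_x,
$$

where $K$ is the one-species second quantization of $A$. Lieb's argument [11] gives a ground state with $W\ge0$, both on the whole space and in each unpolarized sector. A nonzero $W\ge0$ has a nonzero diagonal block. Hence $\Omega_\Lambda=\min_{N\ \rm even}(E_N-\mu N)$.

The following is Goto's bound [8, Proposition 2.1], with a general dispersion.

**Lemma 1.** *If $q$ is real and positive definite, and $\gamma(q^{-1})_{xx}\le1$ for all $x$, then $H\ge\frac12[p^2-q]$.*

*Proof.* Take $A=q/2$, and let $G>0$ act as $q^{-1}$ on each particle. Then $G$ commutes with $K$, and

$$
G^{-1/2}n_xGn_xG^{-1/2}=B_x^\dagger B_x,\qquad B_x=c^\dagger(q^{-1/2}\delta_x)\,c(q^{1/2}\delta_x).
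$$

The anticommutation relations give $B_x^\dagger B_x\le(q^{-1})_{xx}\,c^\dagger(q^{1/2}\delta_x)c(q^{1/2}\delta_x)$. Thus $\gamma\sum_xB_x^\dagger B_x\le2K$, and the image of $G$ under the map above is nonnegative. Taking its trace against a ground state $W\ge0$ shows that the lowest eigenvalue is nonnegative. ∎

### B. Response to pair sources

For real symmetric $A,J,J'$, let $F=-\beta^{-1}\ln{\rm Tr}\,e^{-\beta\mathcal H}$, where

$$
\mathcal H=[A]-\gamma\sum_xn_{x\uparrow}n_{x\downarrow}-\sum_{x,y}\left(J_{xy}c^\dagger_{x\uparrow}c^\dagger_{y\downarrow}+J'_{xy}c_{y\downarrow}c_{x\uparrow}\right).
$$

We regard $F$ as a function of

$$
M=\begin{pmatrix}J&A\\A&-J'\end{pmatrix}.
$$

**Lemma 2.** *(a) At any point with $J=J'$, we have $\partial_X\partial_{X'}F\ge0$ for all positive semidefinite variations $X,X'$ of $M$.*

*(b) $E_N$ is convex as a function of even $N$.*

The proof is in Appendix A. Part (a) implies that

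$$
-X_i\le Z_i\le X_i\ \ (i=1,2)\quad\Longrightarrow\quad|\partial_{Z_1}\partial_{Z_2}F|\le\partial_{X_1}\partial_{X_2}F. \tag{3}
$$

To see this, add the inequalities for the pairs $(X_1+Z_1,\,X_2\pm Z_2)$ and $(X_1-Z_1,\,X_2\mp Z_2)$.

### C. Interaction between distant perturbations

Let $H_0$ be the Hamiltonian (1) plus any real potential, on one torus or on two disjoint tori. For $i=1,2$, let $Y_i\ge0$ be a real matrix supported in a set $R_i$, and let $O_i$ be real and symmetric with $-Y_i\le O_i\le Y_i$. Assume that every lattice path from $R_1$ to $R_2$ has length at least $r$. Define

$$
S(Y)=\sum_{x,y}Y_{xy}\left(c^\dagger_{x\uparrow}c^\dagger_{y\downarrow}+{\rm h.c.}\right),\qquad
\mathcal H=H_0+\sum_{i=1,2}\left(v_i[O_i]-a_iS(Y_i)\right).
$$

Let $\omega(v_1,v_2)$ be the lowest eigenvalue of $\mathcal H$ at $a_1=a_2=0$.

**Lemma 3.** *Suppose that, for all sufficiently large $\beta$, the Gibbs states of $\mathcal H$ satisfy $\langle\hat N\rangle\le N_*$ whenever $0<a_-\le a_i\le a_+$ and $0\le v_i\le v$. Then*

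$$
|\omega(v,v)-\omega(v,0)-\omega(0,v)+\omega(0,0)|
\le\frac{N_*}{2r^2}\left(2\ln\frac{a_+}{a_-}+\frac v{a_+}\right)^2+4a_-{\rm Tr}(Y_1+Y_2). \tag{4}
$$

*Proof.* Give source $i$ a phase, so that $J=\sum_ia_ie^{i\theta_i}Y_i$ and $J'=\bar J$. At $\theta_i=0$, the corresponding variation of $M$ is $ia_iX_i$, with $X_i={\rm diag}(Y_i,Y_i)$. By global gauge invariance, the free energy is a function $\mathcal F(\theta_1-\theta_2)$. Its mixed derivative therefore gives

$$
\mathcal F''(0)=a_1a_2\,\partial_{X_1}\partial_{X_2}F.
$$

We bound this Josephson coupling by a slow gauge twist, as in Mermin-Wagner arguments [12]. Let $\phi(x)=\max\{0,\,1-{\rm dist}(x,R_1)/r\}$. The transformation $c_{xs}\to e^{i\theta\phi(x)/2}c_{xs}$ removes the phase $\theta$ from source 1. It leaves source 2, the $O_i$ and the interaction unchanged, and puts a phase of magnitude at most $|\theta|\ell/2r$ on each bond.

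The Gibbs state at $\theta=0$ is real, so it carries no current. Each site has four bonds of amplitude $1/2\ell^2$, and $|\langle c_x^\dagger c_y\rangle|\le\langle n_x+n_y\rangle/2$. The variational principle then gives $\mathcal F(\theta)\le\mathcal F(0)+\theta^2N_*/4r^2$. Hence $\mathcal F''(0)\le N_*/2r^2$.

The variations of $M$ generated by $a_i$ and $v_i$ are

$$
\begin{pmatrix}Y_i&0\\0&-Y_i\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&O_i\\O_i&0\end{pmatrix}.
$$

Both lie between $-X_i$ and $X_i$. By Eq. (3), each mixed derivative of $F$ with respect to one parameter from each region is at most $N_*/(2r^2a_1a_2)$ in magnitude.

Now move each pair $(a_i,v_i)$ along the path

$$
(a_-,0)\to(a_+,0)\to(a_+,v)\to(a_-,v).
$$

The integral of $(|da_i|+|dv_i|)/a_i$ along this path is $2\ln(a_+/a_-)+v/a_+$. Integrating the mixed derivative over the product of the two paths gives the first term of Eq. (4).

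Finally, diagonalizing $Y$ shows that $\|S(Y)\|\le{\rm Tr}\,Y$. Removing the residual sources at the four corners therefore costs at most the second term. Let $\beta\to\infty$. ∎

## III. Results and Discussion

**Theorem.** *There is an absolute constant $C$ such that, for every $\ell>0$, $\varepsilon_B>0$, $N_x\ge4$ and even $N$ with $2\le N\le N_x^2$,*

$$
\boxed{\;\left|E_N-L^2e(n)\right|\le C\min\left\{(\varepsilon_F+\varepsilon_B)\ln^2N,\ N\varepsilon_F\right\}.\;} \tag{5}
$$

The second bound in Eq. (5) follows from the estimate

$$
-\frac C{L^2}\le\frac{E_N}N+\frac{\varepsilon_B}2\le C\varepsilon_F, \tag{6}
$$

which is proved in Appendix B. The first bound is our main result. It rests on a comparison of a torus with its double cover.

**Proposition.** *Let $\Lambda$ be an $L\times L$ or $L\times2L$ torus, and let $\tilde\Lambda$ be obtained by doubling its first side. If $\kappa^2\ge\max\{|\mu|,\varepsilon_B,L^{-2}\}$, then*

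$$
|\Omega_{\tilde\Lambda}-2\Omega_\Lambda|\le C\kappa^2\ln^2(2+\kappa L). \tag{7}
$$

We treat separately the cases $\kappa\ell>\ell_0$ and $\kappa\ell\le\ell_0$, where $\ell_0$ is a small absolute constant fixed in Sec. III B.

### A. Coarse lattices

Take two copies of $\Lambda$. A *switch* between two adjacent columns reconnects the bonds between those columns so that they run from one copy to the other. Place one switch between columns $0$ and $1$, and another between columns $j$ and $j+1$, where $j=\lfloor N_x/2\rfloor$.

With one switch on, the system is $\tilde\Lambda$. With both on, it is again two copies of $\Lambda$. The mixed difference in Eq. (4) is therefore $2(2\Omega_\Lambda-\Omega_{\tilde\Lambda})$.

Each switch changes the hopping matrix by an operator of norm at most $\ell^{-2}$. Let $O_i$ be $\ell^2$ times this change, and let $Y_i$ project on the columns it touches. Then ${\rm Tr}\,Y_i\le8N_x$ and $r\ge L/5$, and we may take $N_*=8N_x^2$. With $v=a_+=\ell^{-2}$ and $a_-=a_+/N_x$, Lemma 3 gives

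$$
|\Omega_{\tilde\Lambda}-2\Omega_\Lambda|\le\ell^{-2}\left[50(1+2\ln N_x)^2+32\right]. \tag{8}
$$

This proves Eq. (7) when $\kappa\ell>\ell_0$.

### B. Fine lattices

As $\ell\to0$, a switch becomes too strong a perturbation. We replace it by a thick wall of bounded height. Use units in which $\kappa=1$. All tori in this subsection have sides between $L$ and $2L$, where $L\ge1$.

Appendix B shows that $H\ge-C\hat N$ in these units. Fix an absolute constant $V_0\ge1$ such that

$$
H+(V_0-1-\mu)\hat N\ge0. \tag{9}
$$

For $0<b\le e^{-2}$, put

$$
\lambda=\ln(1/b),\qquad w=1+\lambda^{-1}\min\{p^2,b^{-2}\}.
$$

Let $f$ be the operator that averages over a centered square of $(2\lfloor b/\ell\rfloor+1)^2$ sites. The following lemma is proved in Appendix B.

**Lemma 4.** *There is an absolute $\ell_0\in(0,1]$ such that, for $\ell\le\ell_0$ and real potentials with $|V|\le V_0$ and $|\rho|\le1/\lambda$,*

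$$
H\ge\tfrac12[w]+(3V_0+1)\hat N-C|\Lambda|, \tag{10}
$$

$$
S(f\rho f)\le\tfrac14[w]+C|\Lambda|, \tag{11}
$$

$$
\pm(V-fVf)\le C\lambda b\,w. \tag{12}
$$

For bounded $L$, Eq. (10) and the vacuum trial state give $-C\le\Omega_\Lambda,\Omega_{\tilde\Lambda}\le0$, which proves Eq. (7). We may therefore assume that $L$ is large. Set $b=L^{-3}$.

**Step 1: distant potentials interact weakly.** Let $U,V_1,V_2$ be bounded in magnitude by $V_0$, with the supports of $V_1$ and $V_2$ at least $L/16$ apart. We claim that, on either torus,

$$
|\Omega(U+V_1+V_2)-\Omega(U+V_1)-\Omega(U+V_2)+\Omega(U)|\le C\ln^2L. \tag{13}
$$

Apply Lemma 3 with

$$
O_i=fV_if/V_0,\qquad Y_i=f\,\mathbf 1_{{\rm supp}V_i}\,f,\qquad v=V_0,\qquad a_+=1/\lambda,\qquad a_-=L^{-8}.
$$

Here $r\ge L/20$ and ${\rm Tr}\,Y_i\le{\rm Tr}f^2\le|\Lambda|/b^2\le4L^8$.

By Eqs. (10) and (11), every Hamiltonian involved is at least $\frac14[w]-CL^2$. Its ground-state energy is nonpositive, since the vacuum has zero mean energy. Its Gibbs energy exceeds the ground-state energy by at most $\beta^{-1}$ times the logarithm of the dimension. Thus its ground states, and its Gibbs states at large $\beta$, satisfy

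$$
\langle\hat N\rangle\le\langle[w]\rangle\le CL^2.
$$

Lemma 3 now gives Eq. (13) with $fV_if$ in place of $V_i$. The bound on $\langle[w]\rangle$ also holds in ground states with the unsmeared potentials. By Eq. (12) and the variational principle, removing the smearing changes each energy by at most $C\lambda bL^2\le C$. This proves the claim.

**Step 2: a wall is almost empty.** From now on, all sets and potentials are $L$-periodic in $x_1$, so they are defined on both $\Lambda$ and $\tilde\Lambda$. Suppose that $0\le U\le V_0$, and that $U=V_0$ on a strip of width $L/4$. Call the middle half of that strip its core.

Apply Eq. (13) with $V_1=-\mathbf 1_{\rm core}$ and $V_2=V_0-U$. Equation (9) gives $\Omega(U+V_2)=\Omega(U+V_1+V_2)=0$. Every ground state $\Psi$ for the potential $U$ therefore satisfies

$$
\langle\hat N_{\rm core}\rangle\le\Omega(U)-\Omega(U+V_1)\le C\ln^2L. \tag{14}
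$$

**Step 3: cutting inside a wall is cheap.** The core contains at least $cL$ disjoint windows $|x_1-x_*|\le2$, each centered on a lattice column. By Eq. (14), one of them has $\langle\hat N_{\rm win}\rangle\le1/2$ when $L$ is large.

Let $\Phi$ be the product over all particles of $\min\{1,{\rm dist}(x_1,x_*+L\mathbb Z)\}$. The state $\Phi\Psi$ has no particles on the columns $x_*+L\mathbb Z$, and $\|\Phi\Psi\|^2\ge1-\langle\hat N_{\rm win}\rangle\ge1/2$.

Write $\mathcal H=H+[U]-\mu\hat N$. The standard localization identity, in the occupation basis $\{\sigma\}$, gives

$$
\langle\Phi\Psi|\mathcal H-\Omega(U)|\Phi\Psi\rangle
=-\frac12\sum_{\sigma,\sigma'}(\Phi_\sigma-\Phi_{\sigma'})^2\,\mathcal H_{\sigma\sigma'}\bar\Psi_\sigma\Psi_{\sigma'}
\le\frac12\langle\hat N_{\rm win}\rangle .
$$

Indeed, $\Phi$ changes only when a particle in the window makes one of its two horizontal hops. Each such hop has amplitude $1/2\ell^2$ and changes $\Phi$ by at most $\ell$.

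Deleting these columns thus raises the energy by at most $1/2$, and it cannot lower the energy. After the deletion, $\tilde\Lambda$ consists of two copies of the cut $\Lambda$. Choosing $x_*$ first for one torus and then for the other, we obtain

$$
|D(U)|\le1,\qquad D(U)\equiv\Omega_{\tilde\Lambda}(U)-2\Omega_\Lambda(U). \tag{15}
$$

**Step 4: two walls.** Let $U_1$ and $U_2$ be walls of height $V_0$ and width $L/4$, centered at $x_1=0$ and $x_1=L/2$. Equation (13), applied on both tori, gives

$$
|D(U_1+U_2)-D(U_1)-D(U_2)+D(0)|\le C\ln^2L.
$$

Equation (15) bounds the first three terms. Hence $|D(0)|\le C\ln^2L$, which completes the proof of the Proposition. ∎

### C. Ground-state energy at fixed particle number

Write $\Omega_L(\mu)$ for the grand potential of the square torus. By Lemma 2(b),

$$
E_N=\max_\mu\,[\Omega_L(\mu)+\mu N],
$$

and the maximum is attained at $\mu=(E_N-E_{N-2})/2$. Convexity and $E_0=0$ give

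$$
E_N/N\le\mu\le(E_{2N}-E_N)/N.
$$

A free Fermi sea gives $E_{2N}\le CN\varepsilon_F$. Together with Eq. (6), this shows that $|\mu|\le\kappa^2$, where $\kappa^2=C(\varepsilon_F+\varepsilon_B)$. The same $\kappa$ serves for every box at this density.

Applying the Proposition once in each direction, we find

$$
|E_{4N}(2L)-4E_N(L)|\le\sup_{|\mu|\le\kappa^2}|\Omega_{2L}(\mu)-4\Omega_L(\mu)|\le C\kappa^2\ln^2(2+\kappa L).
$$

Summing over successive doublings gives

$$
|E_N-L^2e(n)|\le C\kappa^2\sum_{j\ge0}4^{-j}\ln^2(2+2^j\kappa L)\le C\kappa^2\ln^2(2+\kappa L).
$$

If $\varepsilon_B\le N\varepsilon_F$, then $\kappa L\le CN$, and we obtain the first bound in Eq. (5). If $\varepsilon_B>N\varepsilon_F$, the first bound follows from the second. This proves the Theorem. ∎

The zero-range limit is $\ell\to0$ at fixed $N$, $L$ and $\varepsilon_B$. Both $E_N$ and $L^2e(n)$ stay bounded in this limit by Eq. (6). Every joint limit point obeys Eq. (5), with the same constant.

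In terms of the coupling $\eta$, the Theorem reads

$$
\frac{|E_N-L^2e(n)|}{N(\varepsilon_F+\varepsilon_B)}\le C\min\left\{\frac{\ln^2N}N,\ \frac1{1+2e^{-2\eta}}\right\}. \tag{16}
$$

A relative accuracy $\delta\ll1$ is thus reached at all couplings once $N\ge C\delta^{-1}\ln^2(1/\delta)$. It is reached for every $N$ once $e^{2\eta}\le c\delta$. The latter statement is a rigorous form of the two-body dominance seen in Ref. [5].

### D. Optimality

Take $N_x$ even, $N=N_x^2$ and $\varepsilon_B\to0$, so that $g\to0$. Then

$$
\ell^2E_N=2N-\sum_k|\cos k_1\ell+\cos k_2\ell|.
$$

Write the sum of cosines as a product, and separate the momentum indices by the parity of their sum. This gives

$$
\sum_k|\cos k_1\ell+\cos k_2\ell|=4\left(\csc^2\frac\pi{N_x}+\cot^2\frac\pi{N_x}\right)=\frac{8N}{\pi^2}-\frac43+O(1/N).
$$

Since $\varepsilon_F=\pi/\ell^2$, we get $E_N-L^2e(n)=[4/3\pi+O(1/N)]\,\varepsilon_F$. The power of $N$ in Eq. (16) therefore cannot be improved in a bound that holds for all lattice spacings. This example does not exclude faster convergence in the strict zero-range limit.

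### E. Tan's contact

Put $\alpha=1/g$. In the zero-range limit at fixed density, a change in $\alpha$ equals the change in $\eta/2\pi$. The contact [13] is

$$
\mathcal C_N=\frac{g^2}{\ell^2}\sum_x\langle n_{x\uparrow}n_{x\downarrow}\rangle=\frac{\partial E_N}{\partial\alpha}.
$$

Both $E_N$ and $e$ are concave in $\alpha$. Let $\mathfrak c(\alpha)$ be either one-sided derivative of $e$. For $0<\delta<\alpha$, let $\Delta$ be the largest value of the right side of Eq. (5) on $[\alpha-\delta,\alpha+\delta]$. Comparing difference quotients gives

$$
\mathfrak c(\alpha+\delta)-\frac{2\Delta}{\delta L^2}\le\frac{\mathcal C_N}{L^2}\le\mathfrak c(\alpha-\delta)+\frac{2\Delta}{\delta L^2}. \tag{17}
$$

The contact density therefore converges wherever the bulk contact is continuous. Where the bulk contact is Lipschitz in the coupling, the choice $\delta=\ln N/\sqrt N$ gives an error $O(\ln N/\sqrt N)$.

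## IV. Summary and Conclusions

We have proved that the energy of the two-dimensional attractive Fermi gas in a periodic box converges to its bulk value at the relative rate $\ln^2N/N$, uniformly in the coupling and the lattice spacing. The bound is two-sided, covers open and closed shells alike, and assumes neither a gap nor long-range order. It extends the numerical study of Ref. [5] to all particle numbers, and it excludes a surface term anywhere in the crossover.

We have not optimized $C$, so Eq. (5) does not supply numerical error bars for $N\le40$. It remains open whether the logarithms can be removed, and whether $\varepsilon_F+\varepsilon_B$ can be replaced by $\varepsilon_F$ in the first bound.

## Appendix A: Stable polynomials and the proof of Lemma 2

A polynomial is *stable* if it is nonzero whenever all its variables have positive imaginary parts. We use three standard facts [14,15]. In each, the result is stable or identically zero:

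1. Forming $\det(M_0+\sum_iz_iX_i)$, with $M_0$ Hermitian and $X_i\ge0$.
2. Setting a variable of a stable polynomial to a real value.
3. Applying $1-t\,\partial_z\partial_{z'}$, with $t\ge0$, to a stable polynomial (the Lieb-Sokal lemma).

**Part (a).** Let $\tau=\beta/m$ and $Z_m={\rm Tr}\,(:\!e^{-\tau\mathcal H}\!:)^m$, where the colons denote normal ordering. The Fock space is finite dimensional, so $:\!e^{-\tau\mathcal H}\!:\ =1-\tau\mathcal H+O(\tau^2)$. Hence $Z_m\to{\rm Tr}\,e^{-\beta\mathcal H}$ locally uniformly in complex parameters, and derivatives converge as well.

The coherent-state representation of $Z_m$ is exact [16]. Shift the time label of the annihilation fields by one step. Up to an overall sign, $Z_m$ is then the Grassmann integral of

$$
\exp\Big\{-\sum_s\bar\psi_s\mathcal D\psi_s+\tau\bar\psi_\uparrow J\bar\psi_\downarrow+\tau\psi_\downarrow J'\psi_\uparrow+\tau\gamma\sum_i\bar\psi_{i\uparrow}\bar\psi_{i\downarrow}\psi_{i\downarrow}\psi_{i\uparrow}\Big\}.
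$$

Here $i$ runs over space-time points, $\mathcal D=\mathcal S-1+\tau A$, and $\mathcal S$ is the antiperiodic time shift.

Put $\xi=(\bar\psi_\uparrow,\psi_\downarrow)$ and $\zeta=(\bar\psi_\downarrow,-\psi_\uparrow)$. The quadratic part of the exponent is $\xi\mathcal M\zeta$, with the real symmetric matrix

$$
\mathcal M=\begin{pmatrix}\tau J&\mathcal D\\\mathcal D^T&-\tau J'\end{pmatrix}.
$$

The quartic part is $-\tau\gamma\sum_i(\xi_i\zeta_i)(\xi_{i'}\zeta_{i'})$, where $i'$ is the copy of $i$ in the second block. Therefore

$$
Z_m=\pm\prod_i\left(1-\tau\gamma\,\partial_{z_i}\partial_{z_{i'}}\right)\det(\mathcal M+{\rm diag}\,z)\Big|_{z=0}. \tag{A1}
$$

A variation $X\ge0$ of $M$ adds $\tau X$ on every time slice. By the three facts, $P(s,s')=Z_m(M+sX+s'X')$ is a stable polynomial with real coefficients. For large $m$ we have $P(0,0)>0$, because $\mathcal H$ is Hermitian at the base point.

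For small $s'$ in the upper half-plane, $P(\cdot,s')$ has no roots in the upper half-plane. Factoring it shows that ${\rm Im}\,\partial_s\ln P(0,s')\le0$. The function $\partial_s\ln P(0,s')$ is real for real $s'$, so $\partial_{s'}\partial_s\ln P(0,0)\le0$. Letting $m\to\infty$ proves (a).

**Part (b).** We use real-rootedness as in the monomer-dimer theory of Heilmann and Lieb [17]. Let $\Pi^\dagger=\sum_xc^\dagger_{x\uparrow}c^\dagger_{x\downarrow}$, and consider

$$
\langle0|e^{h'\Pi}\,(:\!e^{-\tau H}\!:)^m\,e^{h\Pi^\dagger}|0\rangle.
$$

This also has the form (A1), with one extra time slice and open boundary conditions in time. The matrix $\mathcal D$ is still real, and $h$ and $-h'$ appear on the diagonal of $\mathcal M$ at the first and last slices.

The expression is thus stable in $(h,-h')$. It is also a polynomial in $hh'$ with constant term 1. As $h$ and $-h'$ range over the upper half-plane, $hh'$ covers $\mathbb C\setminus(-\infty,0]$. All roots in $hh'$ are therefore real and negative.

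Newton's inequalities for the coefficients give, as $m\to\infty$,

$$
Q_j^2\ge Q_{j-1}Q_{j+1},\qquad Q_j=\langle j|e^{-\beta H}|j\rangle,\qquad|j\rangle=(\Pi^\dagger)^j|0\rangle/j!.
$$

In the matrix notation of Sec. II A, $|j\rangle$ is the identity on its sector, up to a sign. Its overlap with a ground state $W\ge0$ is $\pm{\rm Tr}\,W\ne0$. Hence $-\beta^{-1}\ln Q_j\to E_{2j}$ as $\beta\to\infty$, which proves (b). ∎

## Appendix B: Estimates uniform in the lattice spacing

### 1. Proof of Eq. (6)

Let $h=p^2-\gamma|0\rangle\langle0|$ be the relative two-body Hamiltonian. Its lowest eigenvalue is $-\varepsilon_B$ on the infinite lattice. On a torus it is $-\varepsilon_*$, where $\gamma((p^2+\varepsilon_*)^{-1})_{xx}=1$. Lemma 1 gives $H\ge-\varepsilon_*\hat N/2$.

Let $\chi$ be the normalized Dirichlet ground state of a square of $j\times j$ sites, and put $t_j=\langle\chi|p^2|\chi\rangle\le C/(j\ell)^2$. For normalized $\psi$, the translates $\chi_z$ satisfy the localization formula

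$$
\sum_z\|\chi_z\psi\|^2=1,\qquad\sum_z\langle\chi_z\psi|h|\chi_z\psi\rangle\le\langle\psi|h|\psi\rangle+t_j. \tag{B1}
$$

Apply this to the ground state of $h$ on a torus with sides at least $L$, taking $j=N_x-1$. Each $\chi_z\psi$ can be placed on the infinite lattice with the same energy. Thus $\varepsilon_*\le\varepsilon_B+C/L^2$, and

$$
H\ge-(\varepsilon_B/2+C/L^2)\hat N.
$$

This proves the lower bound in Eq. (6), and the inequality used for Eq. (9).

For the upper bound, apply Eq. (B1) to the dimer on the infinite lattice. We obtain a normalized real function $\varphi$, supported in a $j\times j$ square, with $\langle\varphi|h|\varphi\rangle\le-\varepsilon_B+t_j$. If that square misses the origin, translate it to contain the origin, which cannot raise the energy.

The pair state $\chi(x)\varphi(x-y)$ lies in a square of side $2j-1$. Its energy is at most $-\varepsilon_B+\frac32t_j$. This follows by applying $1-ss'\le(1-s)+(1-s')$ to the nearest-neighbor overlaps $s,s'\le1$ of $\chi$ and $\varphi$. Now place $N/2$ such pairs in disjoint squares, with $j\ge cN_x/\sqrt N$. Then $t_j\le C\varepsilon_F$, as required. ∎

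### 2. Proof of Lemma 4

**Equation (10).** Put $u=3V_0+1$ and $\nu=2u+1$. For a constant $k_0$ with $k_0^2\ge\nu$, define

$$
q=\max\{p^2-w-2u,\ k_0^2\}.
$$

Since $\lambda\ge2$, the function $q$ is nondecreasing in $p^2$, and $q\ge(p^2+k_0^2)/5$. We verify the hypothesis of Lemma 1. Below, $\int$ means $\int_{\rm BZ}d^2k/(2\pi)^2$.

The function $1/q$ is nonincreasing in both $|k_1|$ and $|k_2|$. Bound each off-axis term of the momentum sum by the integral over the adjacent cell nearer the origin. The terms on the axes contribute at most $C$, because both sides of the torus are at least 1. Thus

$$
\frac1{|\Lambda|}\sum_k\frac1q\le\int\frac1q+C.
$$

Next,

$$
\int\left(\frac1q-\frac1{p^2+k_0^2}\right)\le5\int\frac{k_0^2+\nu+\lambda^{-1}\min\{p^2,b^{-2}\}}{(p^2+k_0^2)^2}\le C,
$$

where we used $\int\min\{p^2,b^{-2}\}/(p^2+1)^2\le C\lambda$. The constants in these estimates are independent of $k_0$, $b$ and $\ell$.

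On the other hand, suppose $\ell\le1/k_0$. Use $\varepsilon_B\le1$ in Eq. (2) and keep only the disk $|k|\le k_0/2$. This gives

$$
\frac1g-\int\frac1{p^2+k_0^2}\ge\frac1{8\pi}\ln\left(1+\frac{k_0^2}4\right).
$$

Choose $k_0$ to be a sufficiently large absolute constant, and set $\ell_0=1/k_0$. Then $\gamma(q^{-1})_{xx}=g|\Lambda|^{-1}\sum_k1/q\le1$, so Lemma 1 applies.

Finally,

$$
p^2-q=w+2u-(w+2u+k_0^2-p^2)_+ .
$$

The last term is at most $k_0^2+\nu$, and it vanishes unless $p^2\le2(k_0^2+\nu)$. There are at most $C|\Lambda|$ such momenta, so the Pauli principle gives Eq. (10).

**Equation (11).** Let $Y=f\rho f$, and let $e_j$ be a real eigenbasis of $w$, with eigenvalues $w_j$. Then

$$
S(Y)=\sum_j\left(c^\dagger_\uparrow(e_j)\,c^\dagger_\downarrow(Ye_j)+{\rm h.c.}\right).
$$

The Cauchy-Schwarz inequality and $\|f\|\le1$ give

$$
S(Y)\le\tfrac14[w]+4\sum_j\frac{\|Ye_j\|^2}{w_j}\le\tfrac14[w]+\frac4{\lambda^2}{\rm Tr}(f^2w^{-1}).
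$$

For $p^2\le b^{-2}$ we have $w^{-1}\le\lambda/(1+p^2)$, so these momenta contribute at most $C\lambda^2|\Lambda|$ to the trace. For the remaining momenta, $w^{-1}\le\lambda b^2$. Since ${\rm Tr}f^2\le|\Lambda|/b^2$, they contribute at most $\lambda|\Lambda|$.

**Equation (12).** The identity $V-fVf=(1-f)V+fV(1-f)$ gives

$$
\pm(V-fVf)\le V_0\left(b+b^{-1}(1-f)^2\right).
$$

The averaging operator satisfies $(1-f)^2\le C\min\{1,b^2p^2\}\le C\lambda b^2w$. Together with $w\ge1$, this proves Eq. (12). ∎
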